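\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\MinR}{\mathrm{MR}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\orb}{\backslash}

\title[Strong surjections and top cohomology]{Strong surjections from complexes \\ with trivial top cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed triangulable $n$-manifolds $Y$ receive a map, from a finite $n$-complex $K$ with $H^n(K;\ZZ)=0$, that cannot be deformed off a point. For $n\geq 3$, no such map exists if and only if $Y$ is orientable and the elements of augmentation $1$ form an Ore set in the integral group ring of $\pi_1(Y)$. For groups satisfying the Tits alternative, this condition is equivalent to nilpotency. We list all such targets in dimensions $2$ and $3$. If $K$ may be any compactum of dimension at most $n$, the answer is that no such map exists precisely when $Y$ is simply connected.
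\end{abstract}

\maketitle

\section{Introduction}

Let $f:K\to Y$ be a map to a closed connected manifold, and let $a\in Y$. The basic invariant of Nielsen root theory is
\[
\MinR[f]=\min\{\#g^{-1}(a)\mid g\simeq f\}.
\]
It is non-zero exactly when all maps homotopic to $f$ are onto, in which case $f$ is called \emph{strongly surjective}. By an \emph{$n$-complex} we mean a finite CW complex of dimension at most $n$. For maps from an $n$-complex to the $n$-sphere, strong surjectivity is decided by a classical result \cite{whitney}:

\begin{thm}[Hopf--Whitney Theorem]\label{thm:HW}
If $K$ is an $n$-complex, then pulling back a generator of $H^n(S^n;\ZZ)$ gives a bijection from $[K,S^n]$ to $H^n(K;\ZZ)$.
\end{thm}

In particular, an $n$-complex with trivial top cohomology has no strongly surjective map to $S^n$. The problem of deciding for which other manifolds this remains true goes back to Aniz and Gon\c{c}alves (see \cite{aniz2006,fenillegoncalves}). We give the property a name.

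\begin{df}
A closed connected $n$-manifold $Y$ has the \emph{Hopf--Whitney property} if no $n$-complex $K$ with $H^n(K;\ZZ)=0$ admits a strongly surjective map to $Y$.
\end{df}

So far the problem has been studied for particular targets. We first recall the closest of these results, and the algebra that is related to ours.

\subsection{Targets of dimension three}

Aniz \cite{aniz2006} proved that $S^1\times S^2$ has the Hopf--Whitney property, and that the twisted product of $S^1$ and $S^2$ does not. He went on to establish the property for the quotients of $S^3$ by the quaternion groups $Q_8$ and $Q_{16}$ \cite{aniz2008,aniz16}. His method is to turn the obstruction to removing the roots into a linear system over the group ring of $\pi_1(Y)$, and to solve this system for the group at hand. We use the same obstruction. For its general theory, see \cite{goncalves1999}.

\subsection{Surfaces}

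In dimension two, the linear obstruction need not be the only one. Fenille and Gon\c{c}alves \cite{fenillegoncalves} constructed $2$-complexes with trivial second cohomology that map strongly surjectively onto the projective plane. Thus the Hopf--Whitney property can fail for surfaces as well.

\subsection{Vanishing theorems for nilpotent groups}

For a finitely generated module over a finitely generated nilpotent group, the vanishing of $H_0$ forces all homology and cohomology to vanish. Results of this kind are due to Dwyer \cite{dwyer} and Robinson \cite{robinson1976}, and they are closely tied to localisation of group rings at the augmentation ideal \cite{smith}. The case we need is Lemma \ref{lem:nilpotent}. That lemma is not new, but we include its short proof.

\subsection{The problem for arbitrary closed manifolds}

Let $Y$ be a closed connected triangulable manifold of dimension $n\geq 2$, with fundamental group $\pi$. We obtain the following answers.

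\begin{itemize}
\item If $n\geq 3$, then $Y$ has the Hopf--Whitney property if and only if $Y$ is orientable and the elements of augmentation $1$ form an Ore set in $\ZZ\pi$ (Theorem \ref{thm:criterion}).
\item If $n\geq 3$ and $\pi$ is virtually solvable, contains a non-abelian free group, or has finite abelianisation, then $Y$ has the property if and only if $Y$ is orientable and $\pi$ is nilpotent (Theorem \ref{thm:nilpotent}).
\item The only surface with the property is $S^2$ (Theorem \ref{thm:surfaces}).
\item The $3$-manifolds with the property are $S^1\times S^2$, the orientable circle bundles over the torus, and the spherical space forms with nilpotent group (Theorem \ref{thm:three}).
\item If the domain may be any compactum of dimension at most $n$, the property holds if and only if $Y$ is simply connected (Theorem \ref{thm:compacta}).
\end{itemize}

To our knowledge, the problem had not been solved for all targets in any dimension $n\geq 2$. The results of \cite{aniz2006,aniz2008,aniz16} quoted above are special cases, and so is the corresponding statement for every $S^3/Q_{2^k}$.

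One algebraic point is left open. The Ore criterion is exact for every $\pi$, but we do not prove that it is equivalent to nilpotency for all finitely presented groups (see Remark \ref{rmk:open}). This does not affect dimensions $2$ and $3$.

\subsection{Overview of the paper}

Section \ref{sec:def} sets up the root obstruction as an element of a module over $\ZZ\pi$. In section \ref{sec:criterion} we show that every candidate for this element is detected by some complex, which gives the Ore criterion.

Section \ref{sec:nilpotent} compares the criterion with nilpotency. The main source of strong surjections is a finite cover of $Y$ that is not regular: the sum of its sheets serves as an obstruction that integral cohomology cannot see.

In section \ref{sec:low} we work out dimensions $2$ and $3$, where the torus needs a separate argument. Section \ref{sec:compacta} deals with compacta.

\section{Definitions}\label{sec:def}

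From here on, $Y$ is a closed connected triangulable manifold of dimension $n\geq 2$, with fundamental group $\pi$ and orientation character $w:\pi\to\{\pm1\}$.

\subsection{Perfect modules}

For a group $G$, let $\eps:\ZZ G\to\ZZ$ be the augmentation, and put
\[
I_G=\ker\eps,\qquad S_G=1+I_G.
\]
The set $S_G$ is closed under multiplication. For $G=\pi$ we write $R=\ZZ\pi$, $I=I_\pi$ and $S=S_\pi$. Apart from chain groups, all modules are right modules.

\begin{df}
A $\ZZ G$-module $M$ is \emph{perfect} if $M=MI_G$. An element $m\in M$ is \emph{invariant} if $mg=m$ for all $g\in G$.
\end{df}

Quotients and direct sums of perfect modules are perfect. An invariant element satisfies $ms=m$ for all $s\in S_G$.

\begin{df}
The group $G$ satisfies \emph{condition} (O) if $S_G$ is a right Ore set, that is, if for all $r\in\ZZ G$ and $s\in S_G$ there is an $s'\in S_G$ with $rs'\in s\ZZ G$.
\end{df}

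\subsection{The root obstruction}

Triangulate $Y$ and choose a maximal tree in the dual graph. The open $n$-simplices, together with the open $(n-1)$-simplices crossed by the tree, form an open $n$-cell $e$. This gives a CW structure
\[
Y=L\cup e
\]
with a single $n$-cell, where $L$ is the $(n-1)$-skeleton. Take a base vertex in $L$, and let $\alpha\in\pi_{n-1}(L)$ be the class of the attaching map.

\begin{lem}\label{lem:into-L}
A map to $Y$ fails to be strongly surjective if and only if it is homotopic to a map into $L$.
\end{lem}

\begin{proof}
If a map misses a point, we can compose it with an isotopy of $Y$ so that it misses a point $a\in e$. Now $Y\setminus\{a\}$ deformation retracts onto $L$. The converse is clear.
\end{proof}

Let $K$ be an $n$-complex and $f:K\to Y$ a map. Pull the universal cover $\tilde Y$ back to a cover $\hat K$ of $K$. The cellular chain groups of $\hat K$ are finitely generated free left $R$-modules, and we write $H^*(K;R)$ for the cohomology of $\Hom_R(C_*(\hat K),R)$. Right multiplication on the coefficients makes it a right $R$-module.

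For the identity map of $Y$, the module $H^n(Y;R)$ is generated by the class $u$ of the cochain sending a fixed lift $\tilde e$ of $e$ to $1$. It equals $R/J$, where $J$ is the right ideal generated by the coefficients of $\partial\tilde e$. By Poincar\'e duality, $H^n(Y;R)$ is infinite cyclic and $g\in\pi$ acts on it as $w(g)$. Hence
\begin{equation}\label{eq:J}
J=\sum_{g\in\pi}(g-w(g))R.
\end{equation}

\begin{df}
The \emph{root obstruction} of $f$ is $o(f)=f^*u\in H^n(K;R)$.
\end{df}

\begin{prop}\label{prop:obstruction}
Let $K$ be an $n$-complex and $f:K\to Y$ a map.
\begin{itemize}
\item[\rm(i)] We have $o(f)g=w(g)o(f)$ for all $g\in\pi$.
\item[\rm(ii)] The module $M=H^n(K;R)$ is finitely generated, and $M/MI\cong H^n(K;\ZZ)$.
\item[\rm(iii)] If $o(f)\neq 0$, then $f$ is strongly surjective.
\item[\rm(iv)] If $n\geq 3$ and $o(f)=0$, then $f$ is not strongly surjective.
\end{itemize}
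\end{prop}

\begin{proof}
Statement (i) holds for $u$, and $f^*$ is $R$-linear.

For (ii), note that $K$ has no cells above dimension $n$. So $M$ is the cokernel of the last coboundary map, which is a map of finitely generated free $R$-modules. Applying $-\otimes_R\ZZ$ turns this map into the integral coboundary, and it commutes with cokernels.

For (iii), if $f$ is homotopic to a map into $L$, then $f^*$ factors through $H^n(L;R)=0$. Now apply Lemma \ref{lem:into-L}.

Statement (iv) is standard obstruction theory (see \cite[Chapter VI]{whitehead} and \cite{goncalves1999}), and we recall the argument. As $n\geq 3$, we have $\pi_1(L)=\pi$, and the relative Hurewicz theorem gives $\pi_n(Y,L)\cong C_n(\tilde Y)=R\tilde e$. Make $f$ cellular. The cochain that assigns to each $n$-cell of $K$ the class in $\pi_n(Y,L)$ of the restriction of $f$ then represents $o(f)$. Suppose it is the coboundary of $d$. Deform $f$ on the $(n-1)$-skeleton, relative to the $(n-2)$-skeleton, by a homotopy that ends in $L$ and whose track on each $(n-1)$-cell $\tau$ represents $d(\tau)$, with the appropriate sign. After extending this homotopy over $K$, the cochain is zero. Each $n$-cell can then be deformed into $L$ relative to its boundary.
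\end{proof}

\section{The Ore criterion}\label{sec:criterion}

The aim of this section is the following result.

\begin{thm}\label{thm:criterion}
Suppose $n\geq 3$. Then $Y$ has the Hopf--Whitney property if and only if $Y$ is orientable and $\pi$ satisfies condition {\rm(O)}.
\end{thm}

\subsection{Realising modules by complexes}

We first show that Proposition \ref{prop:obstruction} (i) and (ii) are the only constraints that matter. Here $n=2$ is allowed.

\begin{lem}\label{lem:realise}
Let $(a_{ij})$ be a matrix over $R$, with rows $i=0,\ldots,k$ and columns $j=1,\ldots,\ell$. There are an $n$-complex $K$ and a map $f:K\to Y$ such that $H^n(K;R)$ is presented by generators $x_0,\ldots,x_k$ and relations
\[
x_0J=0,\qquad \sum_{i=0}^k x_ia_{ij}=0\quad(j=1,\ldots,\ell),
\]
and such that $o(f)=x_0$.
\end{lem}

\begin{proof}
Let $L'=L\vee \Sigma_1\vee\ldots\vee \Sigma_\ell$, where each $\Sigma_j$ is an $(n-1)$-sphere, and let $\iota_j\in\pi_{n-1}(L')$ be the class of $\Sigma_j$. Write $a\in R$ as a sum of terms $\pm g$, and let $a\iota_j$ be the corresponding sum of the classes $\pm g\iota_j$. If $n=2$, we lift each $g$ to $\pi_1(L)$ and let it act by conjugation, and we read sums as products in some fixed order.

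Form $K$ by attaching $n$-cells $e_0,\ldots,e_k$ to $L'$ along the classes
\[
\alpha+\sum_j a_{0j}\iota_j\quad\text{for } e_0,\qquad \sum_j a_{ij}\iota_j\quad\text{for } e_i \text{ with } i\geq 1.
\]
The retraction $L'\to L$ that collapses the spheres sends the first class to $\alpha$ and the others to the trivial class. It therefore extends to a cellular map $f:K\to Y$ that sends $e_1,\ldots,e_k$ into $L$, and that on $e_0$ is a homotopy in $L$ followed by the characteristic map of $e$.

For suitable lifts of the cells to $\hat K$, we have
\[
\partial\tilde e_0=\partial\tilde e+\sum_j a_{0j}\tilde\Sigma_j,\qquad
\partial\tilde e_i=\sum_j a_{ij}\tilde\Sigma_j\quad(i\geq 1).
\]
This also holds for $n=2$, since the circles $\Sigma_j$ lift to closed loops. Let $x_i$ be the cochain dual to $\tilde e_i$. The coboundaries of the cochains dual to the $(n-1)$-cells of $L$ generate $x_0J$. The coboundary of the cochain dual to $\tilde\Sigma_j$ is $\sum_i x_ia_{ij}$. Finally, $f$ sends the chain $\tilde e_0$ to $\tilde e$ and the other $\tilde e_i$ to $0$, so $f^*u=x_0$.
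\end{proof}

\begin{cor}\label{cor:realise}
Suppose that a finitely generated perfect $R$-module $M$ contains an element $m\neq0$ with $mg=w(g)m$ for all $g\in\pi$. Then $Y$ does not have the Hopf--Whitney property.
\end{cor}

\begin{proof}
Choose generators $m_0=m,m_1,\ldots,m_k$ of $M$. Since $M=MI$, we can write $m_j=\sum_i m_ib_{ij}$ with $b_{ij}\in I$, for $j=0,\ldots,k$. Apply Lemma \ref{lem:realise} to the square matrix $(\delta_{ij}-b_{ij})$.

The relations give $x_j\in H^n(K;R)I$ for all $j$. So $H^n(K;\ZZ)=0$ by Proposition \ref{prop:obstruction} (ii). By \eqref{eq:J}, the elements $m_i$ satisfy all the defining relations of $H^n(K;R)$, so $x_i\mapsto m_i$ defines a morphism to $M$. It sends $o(f)$ to $m\neq0$. Hence $f$ is strongly surjective by Proposition \ref{prop:obstruction} (iii).
\end{proof}

\begin{cor}\label{cor:nonorientable}
A non-orientable $Y$ does not have the Hopf--Whitney property.
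\end{cor}

\begin{proof}
Let $g\in\pi$ act on $M=\ZZ/3$ as $w(g)$, and take $m=1$. If $w(g)=-1$, then $g-1$ acts as the unit $-2$, so $M$ is perfect.
\end{proof}

\subsection{Perfect modules and condition (O)}

The next lemma is a form of Nakayama's lemma.

\begin{lem}\label{lem:ore}
For a group $G$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] $G$ satisfies condition {\rm(O)}.
\item[\rm(ii)] Every element of a finitely generated perfect $\ZZ G$-module is annihilated by some element of $S_G$.
\item[\rm(iii)] No finitely generated perfect $\ZZ G$-module has a non-zero invariant element.
\end{itemize}
\end{lem}

\begin{proof}
Call a module \emph{torsion} if each of its elements is annihilated by some element of $S_G$. A torsion module has no non-zero invariant element, so (ii) implies (iii). An extension of torsion modules is torsion, because $S_G$ is closed under multiplication.

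Assume (i), and let $M$ be perfect with generators $x_1,\ldots,x_k$. We prove that $M$ is torsion by induction on $k$. If $k=1$, then $x_1\in x_1I_G$, so $x_1s=0$ for some $s\in S_G$. Given $r\in\ZZ G$, choose $s'\in S_G$ with $rs'\in s\ZZ G$. Then $(x_1r)s'=0$.

If $k>1$, let $N$ be the submodule generated by $x_1,\ldots,x_{k-1}$. We have
\[
M=MI_G=NI_G+x_kI_G,
\]
so $M/NI_G$ is cyclic and perfect, and hence torsion. Its submodule $N/NI_G$ consists of invariant elements, so it is zero. Thus $N$ is perfect, and it is torsion by induction. As $M/N=M/NI_G$ is torsion too, so is $M$. This proves (ii).

Finally assume (iii), and take $r\in\ZZ G$ and $s\in S_G$. The cyclic module
\[
\ZZ G/(s\ZZ G+rI_G)
\]
is perfect, since the class of $1$ equals the class of $1-s\in I_G$. The class of $r$ is invariant, and therefore zero. So $r(1-b)\in s\ZZ G$ for some $b\in I_G$, which proves (i).
\end{proof}

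\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Suppose $Y$ is orientable and $\pi$ satisfies (O). Let $K$ be an $n$-complex with $H^n(K;\ZZ)=0$, and let $f:K\to Y$ be a map. By Proposition \ref{prop:obstruction} (i) and (ii), $o(f)$ is an invariant element of a finitely generated perfect module. It vanishes by Lemma \ref{lem:ore}, so $f$ is not strongly surjective by Proposition \ref{prop:obstruction} (iv).

Conversely, suppose $Y$ has the Hopf--Whitney property. It is orientable by Corollary \ref{cor:nonorientable}. Corollary \ref{cor:realise} then shows that $\pi$ satisfies statement (iii) of Lemma \ref{lem:ore}, and hence (O).
\end{proof}

\section{Finite covers and nilpotency}\label{sec:nilpotent}

We now translate condition (O) into group theory, and prove:

\begin{thm}\label{thm:nilpotent}
Suppose $n\geq 3$. If $Y$ is orientable and $\pi$ is nilpotent, then $Y$ has the Hopf--Whitney property. The converse holds whenever $\pi$ is virtually solvable, contains a non-abelian free group, or has finite abelianisation.
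\end{thm}

By the Tits alternative \cite{tits}, this covers in particular every $Y$ whose fundamental group is linear.

\subsection{Nilpotent groups}

\begin{lem}[cf.\ \cite{robinson1976}]\label{lem:nilpotent}
A finitely generated nilpotent group $G$ satisfies condition {\rm(O)}.
\end{lem}

\begin{proof}
The subgroups of $G$ satisfy the ascending chain condition, and $\ZZ G$ is noetherian by Hall's theorem \cite{hall}. Suppose there is a finitely generated perfect module $M$ with an invariant element $m\neq0$. Among all such pairs, choose one for which the kernel $Z$ of the action of $G$ on $M$ is maximal. Next, divide $M$ by a submodule that is maximal among those not containing $m$. By maximality this does not change $Z$, and now every non-zero submodule of $M$ contains $m$.

Since $M=MI_G\neq0$, the nilpotent group $G/Z$ is non-trivial. Take $z\in G\setminus Z$ that is central modulo $Z$. Then $\theta(x)=x(z-1)$ defines a module endomorphism of $M$ with $\theta(m)=0$. As $M$ is noetherian, the kernels of the powers of $\theta$ stabilise, so
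\[
\ker\theta^k\cap\im\theta^k=0
\]
for large $k$. If $\im\theta^k$ were non-zero, both modules would contain $m$. Hence $\theta^k=0$.

Let $\ell$ be maximal with $\theta^\ell(M)\neq0$. The submodule $\theta^\ell(M)$ contains $m$. It is a quotient of $M$, so it is finitely generated and perfect. Both $Z$ and $z$ act trivially on it, which contradicts the choice of $Z$. Lemma \ref{lem:ore} finishes the proof.
\end{proof}

\subsection{The sum of the sheets of a finite cover}

\begin{lem}\label{lem:cover}
A group $G$ with a non-nilpotent finite quotient does not satisfy condition {\rm(O)}.
\end{lem}

\begin{proof}
A finite group is nilpotent if and only if all its maximal subgroups are normal. So $G$ has a maximal subgroup $D$, of finite index $d>1$, that is not normal. In particular $D$ does not contain $[G,G]$, and so $D[G,G]=G$.

Consider the permutation module $(\ZZ/d)[D\orb G]$, whose basis is the set of sheets of the cover associated with $D$. Let $V$ be the submodule of elements whose coefficients add up to zero. The sum $\nu$ of all $d$ sheets is a non-zero invariant element of $V$. By Lemma \ref{lem:ore}, it remains to check that $V$ is perfect.

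Let $v$ be the basis element given by the coset $D$. The identity
\[
vgh-v=(vg-v)h+(vh-v)
\]
shows that $g\mapsto vg-v$ induces a group morphism $G\to V/VI_G$. It is surjective, because the elements $vg-v$ span $V$. It vanishes on $D$, and it vanishes on $[G,G]$ because its target is abelian. Hence $V/VI_G=0$.
\end{proof}

\begin{ex}
Suppose $Y$ is orientable and $\pi$ maps onto the symmetric group on three letters. Choose $\tau,\rho\in\pi$ that act on the three sheets $v_1,v_2,v_3$ as $(1\,2)$ and $(1\,2\,3)$. For $x=v_1-v_2\in V$ we have, modulo $3$,
\[
x(2\tau-1)=0,\qquad x(1-\rho)=v_1+v_2+v_3.
\]
Apply Lemma \ref{lem:realise} to the two relations $x_1(2\tau-1)=0$ and $x_0=x_1(1-\rho)$. The resulting complex has only two $n$-cells and trivial top cohomology, and it maps strongly surjectively onto $Y$. This applies to $S^3/Q_{12}$, in contrast with $S^3/Q_8$ and $S^3/Q_{16}$.
\end{ex}

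For groups with few finite quotients, we use a different argument.

\begin{lem}\label{lem:finite-ab}
An infinite finitely generated group $G$ with finite abelianisation does not satisfy condition {\rm(O)}.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_k$ generate $G$, and let $q$ be a prime that does not divide the order of $H_1(G;\ZZ)$. The augmentation ideal $A$ of $\FF_qG$ is generated as a right module by the elements $g_i-1$. It is perfect, since $A/A^2\cong H_1(G;\FF_q)=0$.

Suppose $G$ satisfies (O). Apply Lemma \ref{lem:ore} (ii) to the element $(g_1-1,\ldots,g_k-1)$ of $A^{\oplus k}$. We obtain an $\bar s\in\FF_qG$ of augmentation $1$ with $g_i\bar s=\bar s$ for all $i$. The support of $\bar s$ is then a non-empty finite set that is invariant under left multiplication by $G$. This is impossible, as $G$ is infinite.
\end{proof}

\subsection{Passing to subgroups}

\begin{lem}\label{lem:subgroup}
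If $G$ satisfies condition {\rm(O)}, then so does every subgroup $H$ of $G$.
\end{lem}

\begin{proof}
Let $V$ be a finitely generated perfect $\ZZ H$-module with an invariant element $\nu\neq0$. The induced module $V'=V\otimes_{\ZZ H}\ZZ G$ is finitely generated and perfect. Since $\ZZ G$ is free over $\ZZ H$, the submodule of $V'$ generated by $\nu'=\nu\otimes1$ is
\[
\ZZ\nu\otimes_{\ZZ H}\ZZ G\cong\ZZ\nu\otimes_\ZZ\ZZ[H\orb G].
\]
Summing the coefficients maps this submodule to $\ZZ\nu$, sending $\nu'$ to $\nu$ and $\nu'I_G$ to $0$. Hence $\nu'\notin\nu'I_G$. So $\nu'$ gives a non-zero invariant element of the finitely generated perfect module $V'/\nu'I_G$. The result follows from Lemma \ref{lem:ore}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nilpotent}]
The first statement follows from Theorem \ref{thm:criterion} and Lemma \ref{lem:nilpotent}. For the converse, suppose $Y$ has the Hopf--Whitney property. Then $Y$ is orientable and $\pi$ satisfies (O). By Lemmas \ref{lem:cover} and \ref{lem:subgroup}, all finite quotients of all subgroups of $\pi$ are nilpotent. In particular, $\pi$ contains no non-abelian free group.

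If $\pi$ is virtually solvable, it has a solvable normal subgroup of finite index. The quotient is nilpotent, so $\pi$ is solvable. By a theorem of Robinson \cite{robinson1970}, a finitely generated solvable group whose finite quotients are all nilpotent is itself nilpotent.

If $\pi$ has finite abelianisation, then it is finite by Lemma \ref{lem:finite-ab}, and so it is nilpotent.
\end{proof}

\begin{rmk}\label{rmk:open}
We do not know whether (O) implies nilpotency for every finitely presented group. By the lemmas above, a counterexample would be neither virtually solvable nor contain a non-abelian free group. All finite quotients of its subgroups would be nilpotent, and all its infinite finitely generated subgroups would map onto $\ZZ$.
\end{rmk}

\section{Dimensions two and three}\label{sec:low}

\subsection{Surfaces}

\begin{thm}\label{thm:surfaces}
Every closed connected surface $Y$ other than $S^2$ receives a strongly surjective map from a $2$-complex $K$ with $H^2(K;\ZZ)=0$. The sphere does not.
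\end{thm}

\begin{proof}
The sphere is covered by Theorem \ref{thm:HW}, and the non-orientable surfaces by Corollary \ref{cor:nonorientable}. If $Y$ is orientable of genus at least $2$, then $\pi$ maps onto a free group of rank $2$, and hence onto a non-nilpotent finite group. The proof of Lemma \ref{lem:cover} provides a module to which Corollary \ref{cor:realise} applies.

This leaves the torus. Let $K$ be the presentation complex of
\[
G=\langle x,y,z\mid x^2y^2z^3\rangle.
\]
Since $\gcd(2,2,3)=1$, we have $H^2(K;\ZZ)=0$ and $H_1(K;\ZZ)\cong\ZZ^2$. The torus is aspherical, so the abelianisation $G\to\ZZ^2$ is induced by a map $f:K\to Y$.

Suppose $f$ is not strongly surjective. By Lemma \ref{lem:into-L}, the abelianisation factors through a morphism $\varphi$ from $G$ to the free group $\pi_1(L)$. Lyndon and Sch\"utzenberger \cite{lyndon} proved that if $a^kb^\ell=c^m$ in a free group, with $k,\ell,m\geq2$, then $a$, $b$ and $c$ lie in a cyclic subgroup. As $\varphi(x)^2\varphi(y)^2=(\varphi(z)^{-1})^3$, the image of $\varphi$ is cyclic. It cannot map onto $\ZZ^2$, which is a contradiction.
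\end{proof}

\begin{rmk}
The map to the torus has $o(f)=0$ by Lemma \ref{lem:nilpotent}. So the hypothesis $n\geq3$ cannot be dropped from Theorem \ref{thm:criterion}.
\end{rmk}

\subsection{Three-manifolds}

\begin{thm}\label{thm:three}
A closed connected $3$-manifold has the Hopf--Whitney property if and only if it is one of the following:
\begin{itemize}
\item[\rm(i)] a spherical space form whose group is cyclic, or is $Q_{2^k}\times\ZZ/m$ with $k\geq3$ and $m\geq1$ odd;
\item[\rm(ii)] $S^1\times S^2$;
\item[\rm(iii)] an orientable circle bundle over the torus, including the $3$-torus.
\end{itemize}
\end{thm}

\begin{proof}
We use standard consequences of geometrisation, for which see \cite{afw}. Every closed $3$-manifold is triangulable, and its fundamental group is virtually solvable or contains a non-abelian free group. By Theorem \ref{thm:nilpotent}, it suffices to show that the list consists of the orientable manifolds with nilpotent fundamental group. All manifolds in the list are of this kind.

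Conversely, let $Y$ be orientable with $\pi$ nilpotent. A non-trivial free product is not nilpotent, so $Y$ is prime. Hence $Y$ is $S^1\times S^2$, spherical or aspherical. In the spherical case, $\pi$ is the product of its Sylow subgroups, which are cyclic or generalised quaternion. This gives (i). In the aspherical case, $\pi$ is a torsion-free nilpotent group of Hirsch length $3$, so it is the fundamental group of an orientable circle bundle over the torus. Closed aspherical $3$-manifolds are determined by their fundamental groups, which gives (iii).
\end{proof}

\section{Maps from compacta}\label{sec:compacta}

Theorem \ref{thm:HW} extends to compact metric spaces of dimension at most $n$, with \v{C}ech cohomology $\check H^n$. For other targets, the positive results above depend on the finiteness of $K$.

\begin{thm}\label{thm:compacta}
There is a strongly surjective map to $Y$ from a compact metric space $X$ with $\dim X\leq n$ and $\check H^n(X;\ZZ)=0$ if and only if $Y$ is not simply connected.
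\end{thm}

We use the following standard facts (see \cite{mardesicsegal}). The compact metric spaces of dimension at most $n$ are exactly the inverse limits of sequences of $n$-complexes. If $X=\varprojlim K_k$ is such a limit and $P$ is a finite complex, then
\begin{equation}\label{eq:continuity}
\check H^n(X;\ZZ)=\varinjlim H^n(K_k;\ZZ),\qquad [X,P]=\varinjlim\,[K_k,P].
\end{equation}

\begin{lem}\label{lem:powers}
If $g\in\pi$ is non-trivial, then $(g-1)^k\notin(g-1)^kI$ for all $k\geq1$.
\end{lem}

\begin{proof}
Otherwise $(g-1)^ks=0$ for some $s\in S$. If $g$ has infinite order, then $R$ is a free left module over the domain $\ZZ\langle g\rangle$, so $s=0$. If $g$ has finite order $d$, then left multiplication by $g$ is diagonalisable over $\mathbb{C}$, so $gs=s$. The coefficients of $s$ are then constant on the cosets $\langle g\rangle h$, and $d$ divides $\eps(s)$. Both cases contradict $\eps(s)=1$.
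\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compacta}]
First suppose $\pi=1$, so that $R=\ZZ$. Let $X=\varprojlim K_k$ have $\check H^n(X;\ZZ)=0$, and let $f:X\to Y$ be a map. By \eqref{eq:continuity}, $f$ factors up to homotopy through a map $f_k:K_k\to Y$, and after increasing $k$ we have $f_k^*u=0$. Then $f_k$ is not strongly surjective, by Proposition \ref{prop:obstruction} (iv) if $n\geq3$ and by Theorem \ref{thm:HW} if $n=2$. Hence neither is $f$.

Now suppose $\pi\neq1$. By Corollary \ref{cor:nonorientable} we may assume that $Y$ is orientable, so that $J=I$. Fix $g\neq1$ in $\pi$. Let $K_k$ be the complex built in Lemma \ref{lem:realise} from the relations
\[
x_{j-1}=x_j(g-1)\qquad(j=1,\ldots,k),
\]
making the same choices for all $k$. We take $K_0=Y$.

Collapsing the sphere $\Sigma_{k+1}$ turns the attaching classes of the cells $e_0,\ldots,e_k$ of $K_{k+1}$ into those of $K_k$, and makes the attaching class of $e_{k+1}$ trivial. As in Lemma \ref{lem:realise}, the collapse extends to a cellular map $p_k:K_{k+1}\to K_k$ that sends the chain $\tilde e_i$ to $\tilde e_i$ for $i\leq k$, and sends $\tilde e_{k+1}$ to $0$. Put
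\[
X=\varprojlim(K_k,p_k),\qquad f_k=p_0\circ\cdots\circ p_{k-1}:K_k\to Y,
\]
and let $f:X\to Y$ be the projection.

We have $p_k^*x_i=x_i$ for $i\leq k$. These classes vanish in $H^n(K_{k+1};\ZZ)$, since $x_i=x_{i+1}(g-1)$. Hence $p_k^*$ is zero on integral $n$-dimensional cohomology, and $\check H^n(X;\ZZ)=0$.

On the other hand, eliminating $x_0,\ldots,x_{k-1}$ gives
\[
H^n(K_k;R)\cong R/(g-1)^kI,
\]
where $o(f_k)=x_0$ corresponds to $(g-1)^k$. By Lemma \ref{lem:powers} and Proposition \ref{prop:obstruction} (iii), each $f_k$ is strongly surjective. If $f$ were homotopic to a map into $L$, then \eqref{eq:continuity}, applied to $P=L$ and $P=Y$, would show that some $f_k$ is homotopic to a map into $L$ as well. So $f$ is strongly surjective by Lemma \ref{lem:into-L}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aniz2006}
C.~Aniz, \emph{Strong surjectivity of mappings of some $3$-complexes into $3$-manifolds}, Fund. Math. \textbf{192} (2006), 195--214.

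\bibitem{aniz2008}
C.~Aniz, \emph{Strong surjectivity of mappings of some $3$-complexes into $M_{Q_8}$}, Cent. Eur. J. Math. \textbf{6} (2008), 497--503.

\bibitem{aniz16}
C.~Aniz, \emph{Linear systems over $\ZZ[Q_{16}]$ and roots of maps of some $3$-complexes into $M_{Q_{16}}$}, Topology Appl.

\bibitem{afw}
M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{$3$-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

\bibitem{dwyer}
W.~G. Dwyer, \emph{Vanishing homology over nilpotent groups}, Proc. Amer. Math. Soc. \textbf{49} (1975), 8--12.

\bibitem{fenillegoncalves}
M.~C. Fenille and D.~L. Gon\c{c}alves, \emph{Strongly surjective maps from certain two-complexes with trivial top-cohomology onto the projective plane}, New York J. Math. \textbf{27} (2021), 615--629.

\bibitem{goncalves1999}
D.~L. Gon\c{c}alves, \emph{Coincidence theory for maps from a complex into a manifold}, Topology Appl. \textbf{92} (1999), 63--77.

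\bibitem{hall}
P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{lyndon}
R.~C. Lyndon and M.~P. Sch\"utzenberger, \emph{The equation $a^M=b^Nc^P$ in a free group}, Michigan Math. J. \textbf{9} (1962), 289--298.

\bibitem{mardesicsegal}
S.~Marde\v{s}i\'c and J.~Segal, \emph{Shape theory}, North-Holland, 1982.

\bibitem{robinson1970}
D.~J.~S. Robinson, \emph{A theorem on finitely generated hyperabelian groups}, Invent. Math. \textbf{10} (1970), 38--43.

\bibitem{robinson1976}
D.~J.~S. Robinson, \emph{The vanishing of certain homology and cohomology groups}, J. Pure Appl. Algebra \textbf{7} (1976), 145--167.

\bibitem{smith}
P.~F. Smith, \emph{Localization in group rings}, Proc. London Math. Soc. (3) \textbf{22} (1971), 69--90.

\bibitem{tits}
J.~Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

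\bibitem{whitehead}
G.~W. Whitehead, \emph{Elements of homotopy theory}, Graduate Texts in Mathematics 61, Springer, 1978.

\bibitem{whitney}
H.~Whitney, \emph{The maps of an $n$-complex into an $n$-sphere}, Duke Math. J. \textbf{3} (1937), 51--55.

\end{thebibliography}

\end{document}
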